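\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ck}{\mathfrak c}
\newcommand{\dk}{\mathfrak d}
\newcommand{\zfc}{\textsf{ZFC}}

\begin{document}

\title[Partially rapid ultrafilters]
{Partially rapid ultrafilters\\ and points of analytic P-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrafilter on $\N$ is an $\I$-point if every one-to-one function maps one of
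its members into the ideal $\I$. We prove in \zfc\ that $\I$-points exist for
every tall analytic P-ideal, and in particular for every tall summable ideal.
This answers a question of Fla\v{s}kov\'a, and extends her theorem for the weights
$1/n$ and Gryzlov's theorem on $0$-points. In fact any family of fewer than $\dk$
such ideals has a common point, and this bound is optimal unless rapid
ultrafilters exist. We also show that, for the weights $n^{-\theta}$ with
$0<\theta\le 1$, the ultrafilter can be replaced by an analytic filter only when
$\theta=1$.
\end{abstract}

\maketitle

\section*{Introduction}

Many combinatorial properties of an ultrafilter on $\N$ say that all of its images
contain small sets. Given an ideal $\I$ on $\N$, a nonprincipal ultrafilter $\U$ is
an \emph{$\I$-ultrafilter}, in the sense of J.~Baumgartner \cite{bau}, if for every
$f:\N\to\N$ there is $A\in\U$ with $f[A]\in\I$. It is an \emph{$\I$-point} if this
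holds for every one-to-one $f$. Selective ultrafilters, P-points and Q-points are
the $\I$-points of suitable Borel ideals (see \cite[Section~2]{fkk}), and none of
these can be proved to exist in \zfc.

In this paper we prove in \zfc\ that \emph{an analytic P-ideal $\I$ has an
$\I$-point if and only if it is tall}. The basic examples are the tall
\emph{summable ideals}
\[
\I_\varepsilon=\Big\{A\subseteq\N\ \Big|\ \sum_{n\in A}\varepsilon(n)<\infty\Big\},
\]
where the positive weights $\varepsilon(n)$ tend to $0$ and have divergent sum.

The first result of this kind is due to A.~Gryzlov \cite{gry}, who constructed
\emph{$0$-points}, that is, points for the ideal of sets of asymptotic density zero.
J.~Fla\v{s}kov\'a \cite{fla} refined his method and obtained points for the summable
ideal with weights $1/n$. She asked whether \zfc\ also gives points for summable
ideals whose weights decrease more slowly, such as $1/\sqrt n$ or $1/\log n$. To our
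knowledge even these two cases have remained open. They are instances of a problem
of K.~P.~Hart and J.~van Mill \cite{hvm1,hvm2}, who ask for which nowhere dense
subsets of $\N^*=\beta\N\setminus\N$ the images under all permutations of $\N$ fail
to cover $\N^*$.

Two consistency results limit what can be expected. An ultrafilter meeting
\emph{all} tall summable ideals is rapid \cite{voj}, and A.~Miller \cite{mil} showed
that there may be no rapid ultrafilters. Moreover J.~Cancino-Manr\'{\i}quez
\cite{can} showed that there may be no $\I$-ultrafilter for any $F_\sigma$ ideal
$\I$. So we can neither treat all weights at once, nor allow arbitrary functions $f$.

We derive our result from a theorem on rates of growth. Let $\Phi$ be a family of
strictly increasing functions that contains $2^n$, is closed under composition, and
is not dominating. Then there is an ultrafilter all of whose isomorphic copies are
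rapid with respect to the functions in $\Phi$. The proof starts from a bounded family
of functions that cannot be captured by a narrow slalom modulo an ultrafilter, chosen
of least possible size $\lambda$. The minimality of $\lambda$ allows us to build
$\lambda$ compatible sets, smaller and smaller, each of which codes one member of the
family. A one-to-one function that takes small values on all these sets would
then yield a slalom capturing the whole family.

\smallskip
Section~\ref{points} introduces $\Phi$-points and states the existence theorem.
Section~\ref{loc} provides the family of functions just mentioned, and
Section~\ref{constr} contains the construction. The applications to ideals, to
$\N^*$ and to sequence spaces are given in Section~\ref{ideals}. In
Section~\ref{analytic} we show that the explicit approach of Gryzlov and
Fla\v{s}kov\'a cannot reach the weights $n^{-\theta}$ for any $\theta<1$, in the
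sense that no analytic filter suffices. Some questions are collected in
Section~\ref{final}.

\smallskip
Our references for cardinal characteristics and for descriptive set theory are
\cite{bla} and \cite{kec}, respectively.

\section{$\Phi$-points}\label{points}

Throughout, $\N=\{0,1,2,\dots\}$. All ultrafilters are nonprincipal and live on
countably infinite sets. Ideals are proper and contain the finite sets, and dually
for filters. The image of $\U$ under $f$ is $f(\U)=\{X\mid f^{-1}[X]\in\U\}$.

Let $\M$ be the set of strictly increasing functions $\N\to\N$, and put
$\exp(n)=2^n$. A family of functions is \emph{dominating} if every function
$\N\to\N$ is eventually bounded by one of its members. The least size of a dominating
family is the uncountable cardinal $\dk$. The increasing enumeration of an infinite
set $A\subseteq\N$ is denoted by $e_A$.

\begin{definition}
Let $g\in\M$. An infinite set $A\subseteq\N$ is \emph{$g$-sparse} if
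$e_A(i)\ge g(i)$ for all $i$, or equivalently if
\begin{equation}\label{sparse}
|A\cap[0,g(i))|\le i
\end{equation}
for all $i$. An ultrafilter $\U$ on $\Omega$ is a \emph{$g$-point} if for every
one-to-one $f:\Omega\to\N$ there is $A\in\U$ such that $f[A]$ is $g$-sparse. For
$\Phi\subseteq\M$, it is a \emph{$\Phi$-point} if it is a $g$-point for all
$g\in\Phi$.
\end{definition}

These properties of ultrafilters are invariant under isomorphism. Infinite subsets of
$g$-sparse sets are $g$-sparse. If an infinite set $A$ satisfies \eqref{sparse} for
all $i>i_0$, then $A\setminus[0,g(i_0))$ is $g$-sparse. An ultrafilter on $\N$ is
\emph{rapid} if it contains a $g$-sparse set for every $g\in\M$. By the preceding
observation it suffices to check this for $g$ in a dominating family.

\begin{proposition}\label{basic}\
\begin{enumerate}
\item An ultrafilter on $\N$ is rapid if and only if it is an $\M$-point.
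\item If $\U$ is a $g$-point and an $h$-point, then it is a $(g\circ h)$-point.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $\M$-points are rapid. Conversely, given $g\in\M$ and a one-to-one $f$,
choose $h\in\M$ such that $f(n)\ge g(i)$ whenever $n\ge h(i)$. Then $f$ maps
$h$-sparse sets to $g$-sparse sets.

(2) Let $f:\Omega\to\N$ be one-to-one, and take $A\in\U$ with $f[A]$ $g$-sparse. Let
$f_1=e_{f[A]}^{-1}\circ f:A\to\N$. Split $A$ into two infinite sets, and let $A'$ be
the one in $\U$. The restriction of $f_1$ to $A'$ has coinfinite range, so it extends
to a one-to-one function on $\Omega$. Hence there is $B\subseteq A'$ in $\U$ such that
$f_1[B]$ is $h$-sparse. Then $e_{f[B]}=e_{f[A]}\circ e_{f_1[B]}\ge g\circ h$.
\end{proof}

Thus nothing is lost by closing $\Phi$ under composition.

\begin{definition}
A \emph{growth class} is a set $\Phi\subseteq\M$ that contains $\exp$ and is closed
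under composition. A function $u:\N\to\N$ is \emph{$\Phi$-bounded} if $u\le g$
everywhere for some $g\in\Phi$.
\end{definition}

\begin{lemma}\label{bounded}
Let $\Phi$ be a growth class. The constants and the identity are $\Phi$-bounded. If
$u,v$ are $\Phi$-bounded, then so are $\max\{u,v\}$, $u\circ v$, $u+v$, $uv$ and
$u^v$.
\end{lemma}

\begin{proof}
The iterates of $\exp$ give the first assertion. If $u\le g$ and $v\le h$ with
$g,h\in\Phi$, then $g\circ h$ bounds $u$, $v$ and $u\circ v$. For the rest use
$u+v\le 2^{\max\{u,v\}}$, $uv\le 2^{u+v}$ and $u^v\le 2^{uv}$.
\end{proof}

One $\Phi$-point yields many, by the argument that is familiar for products with a
rapid ultrafilter (cf.\ \cite{mil}). Here $\W\otimes\U$ consists of the sets
$A\subseteq\N\times\N$ whose vertical sections belong to $\U$ for $\W$-almost all
first coordinates.

\begin{proposition}\label{many}
Let $\Phi$ be a growth class and $\U$ a $\Phi$-point on $\N$. Then $\W\otimes\U$ is a
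$\Phi$-point for every ultrafilter $\W$ on $\N$. In particular there are $2^\ck$
pairwise non-isomorphic $\Phi$-points.
\end{proposition}

\begin{proof}
Let $f:\N\times\N\to\N$ be one-to-one and let $g\in\Phi$. By Lemma~\ref{bounded}, for
each $m$ there is $A_m\in\U$ such that the enumeration of $f[\{m\}\times A_m]$ is
everywhere at least $j\mapsto g(2^{m+1}(j+1))$. This set has at most $i/2^{m+1}$
elements below $g(i)$. So $f$ maps $\bigcup_m\{m\}\times A_m\in\W\otimes\U$ to a
$g$-sparse set.

Each of the $2^\ck$ ultrafilters $\W$ is thus an image of a $\Phi$-point. Since an
ultrafilter has at most $\ck$ images on $\N$, the last assertion follows.
\end{proof}

We can now state the main theorem. Its proof occupies the next two sections.

\begin{theorem}\label{main}
For every growth class $\Phi$ that is not dominating there exists a $\Phi$-point.
\end{theorem}

The hypothesis is the weakest possible, in the following sense.

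\begin{corollary}\label{char}
Let $\exp\in\Phi\subseteq\M$. The following are equivalent:
\begin{enumerate}
\item there exists a $\Phi$-point;
\item there exist $2^\ck$ pairwise non-isomorphic $\Phi$-points;
\item the closure of $\Phi$ under composition is not dominating, or there exists a
rapid ultrafilter.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{basic}(2) we may assume that $\Phi$ is a growth class. Then (1)
and (2) are equivalent by Proposition~\ref{many}. If $\Phi$ is dominating, then the
$\Phi$-points on $\N$ are exactly the rapid ultrafilters. Otherwise
Theorem~\ref{main} applies.
\end{proof}

\section{Localization modulo an ultrafilter}\label{loc}

The cardinal defined below is a version, modulo an ultrafilter, of the bounded
localization number of J.~Pawlikowski \cite{paw} (see also \cite{cmr}). The latter is
in turn a variant of T.~Bartoszy\'nski's description of the additivity of measure by
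slaloms \cite{bar}. We shall need no results about these numbers.

\begin{definition}
Let $\V$ be an ultrafilter on $P$. A \emph{width} is a finite-to-one function
$w:P\to\N\setminus\{0\}$. A \emph{bounded family} is a set
$Y\subseteq\prod_{n\in P}F(n)$, where the sets $F(n)$ are finite and nonempty. We say
that $Y$ is \emph{$w$-captured modulo $\V$} if there are sets $S(n)\subseteq F(n)$
with $|S(n)|\le w(n)$ such that
\[
\{n\in P\mid y(n)\in S(n)\}\in\V\quad\text{for every }y\in Y.
\]
Let $\lambda(\V)$ be the least size of a bounded family that, for some width $w$, is
not $w$-captured modulo $\V$.
\end{definition}

Finite families are always captured. If $|F(n)|=w(n)+1$ for all $n$, then the whole
product is not $w$-captured. Hence $\aleph_0\le\lambda(\V)\le\ck$.

\begin{lemma}\label{mono}
If $\V$ is an ultrafilter on $P$ and $\rho:P\to\N$ is finite-to-one, then
$\lambda(\rho(\V))\le\lambda(\V)$.
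\end{lemma}

\begin{proof}
Let $Y\subseteq\prod_nF(n)$ be a bounded family of size less than
$\lambda(\rho(\V))$, and let $w$ be a width. Put
\[
F'(k)=\prod_{\rho(n)=k}F(n),\qquad w'(k)=\min\{w(n)\mid\rho(n)=k\},
\]
with $w'(k)=k+1$ if the fiber is empty. Then $w'$ is a width. So the functions
$k\mapsto y\restriction\rho^{-1}(k)$, for $y\in Y$, are $w'$-captured modulo
$\rho(\V)$ by some sets $S'(k)\subseteq F'(k)$. The sets
$S(n)=\{u(n)\mid u\in S'(\rho(n))\}$ show that $Y$ is $w$-captured modulo $\V$.
\end{proof}

By minimizing $\lambda$ over the finite-to-one images of a suitable ultrafilter, we
obtain an uncaptured family of a convenient form.

\begin{lemma}\label{normal}
Let $\Phi$ be a growth class that is not dominating. Then there are an ultrafilter
$\V$ on $\N$, integers $0<a_0<a_1<\cdots$, and functions
$y_\alpha\in\prod_k[0,a_{k+1})$ for $\alpha<\lambda(\V)$, such that:
\begin{enumerate}
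\item[$(i)$] for every $g\in\Phi$, we have $g(a_k)<a_{k+1}$ for $\V$-almost all $k$;
\item[$(ii)$] whenever $|S(k)|\le a_k$ for all $k$, there is $\alpha<\lambda(\V)$ such
that $y_\alpha(k)\notin S(k)$ for $\V$-almost all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $H:\N\to\N$ such that the set $\{n\mid g(n)<H(n)\}$ is infinite for each
$g\in\Phi$. Any finitely many members of $\Phi$ are bounded by a single one, so there
is an ultrafilter $\W$ containing all these sets. Choose a finite-to-one $p:\N\to\N$
for which $\lambda=\lambda(p(\W))$ is as small as possible, and put $\V_0=p(\W)$. Fix a
width $w$ and a bounded family
$\{z_\alpha\mid\alpha<\lambda\}\subseteq\prod_mF(m)$ that is not $w$-captured modulo
$\V_0$.

Choose integers $0<d_0<d_1<\cdots$, taking $d_{j+1}$ so large that
\begin{enumerate}
\item[(a)] $w(m)\ge d_j$ whenever $m\ge d_{j+1}$;
\item[(b)] $\prod_{m<d_j}|F(m)|\le d_{j+1}$;
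\item[(c)] $n\ge d_j$ whenever $p(n)\ge d_{j+1}$;
\item[(d)] $H(n)\le d_{j+1}$ whenever $p(n)<d_j$.
\end{enumerate}
This is possible because $w$ and $p$ are finite-to-one. For some $r\in\{0,1,2\}$, the
union $J$ of the intervals
\[
J_k=[d_{3k+r+1},d_{3k+r+2})\qquad(k\in\N)
\]
belongs to $\V_0$. Put $a_k=d_{3k+r}$. Let $q:\N\to\N$ take the value $k$ on
$[a_k,a_{k+1})\supseteq J_k$ and the value $0$ below $a_0$, and put $\V=q(\V_0)$. By
Lemma~\ref{mono} and the choice of $p$ we have $\lambda(\V)=\lambda$.

To prove $(i)$, let $g\in\Phi$. For $\W$-almost all $n$ we have $g(n)<H(n)$ and
$p(n)\in J_k$, where $k=q(p(n))$. For these $n$, conditions (c) and (d) give
\[
g(a_k)\le g(n)<H(n)\le a_{k+1}.
\]
Since $\V=(q\circ p)(\W)$, this is $(i)$.

By (b) there are one-to-one maps $c_k:\prod_{m\in J_k}F(m)\to[0,a_{k+1})$. Define
$y_\alpha(k)=c_k(z_\alpha\restriction J_k)$. Suppose that the sets $S(k)$ are a
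counterexample to $(ii)$. Put
\[
S_0(m)=\{u(m)\mid c_k(u)\in S(k)\}\quad\text{for }m\in J_k,
\]
and $S_0(m)=\emptyset$ for $m\notin J$. For $m\in J_k$ we have
$|S_0(m)|\le a_k\le w(m)$ by (a). For every $\alpha$, and for $\V_0$-almost all $m$, we
have $m\in J$ and $y_\alpha(q(m))\in S(q(m))$, whence $z_\alpha(m)\in S_0(m)$. This
contradicts the choice of the functions $z_\alpha$.
\end{proof}

\section{A construction of $\Phi$-points}\label{constr}

In this section we prove Theorem~\ref{main}. The ultrafilter $\V$ of
Lemma~\ref{normal} may already be a $\Phi$-point. If it is not, we use this failure to
place a long decreasing sequence of copies of $\V$ on a single small index set. The
coding in the next proof is the classical one for independent families of functions
(see \cite{ek}).

\begin{lemma}\label{copies}
Let $\Phi$ be a growth class, let $\V$ be an ultrafilter on $\N$ that is not a
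$\Phi$-point, and let $\lambda\le\ck$ be infinite. Then there are an ultrafilter $\D$
on a countable set $P$, finite sets $K(n)\subseteq\N$ for $n\in P$, functions
$k_\alpha\in\prod_{n\in P}K(n)$ for $\alpha<\lambda$, and $h\in\Phi$, such that:
\begin{enumerate}
\item $k_\alpha(\D)=\V$ for all $\alpha$;
\item if $\alpha<\beta$, then $k_\beta(n)<k_\alpha(n)$ for $\D$-almost all $n$;
\item $|\{n\in P\mid k_\alpha(n)\le k\}|\le h(k)$ for all $\alpha$ and all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $g_0\in\Phi$ and a one-to-one $\sigma:\N\to\N$ that maps no member of $\V$ to a
$g_0$-sparse set. Put
\[
K_i=\{k\in\N\mid \sigma(k)<g_0(i)\ \text{and}\ k\ge i/2\},
\]
so that $|K_i|\le g_0(i)$. Let $X\in\V$. No cofinite subset of $\sigma[X]$ is
$g_0$-sparse, so $|\sigma[X]\cap[0,g_0(i))|\ge i+1$ for infinitely many $i$. Therefore
\begin{equation}\label{fat}
|X\cap K_i|\ge (i+1)/2\quad\text{for infinitely many }i.
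\end{equation}

Let $P$ be the set of all pairs $(i,u)$ with $i\in\N$ and $u:\{0,1\}^i\to K_i$. Choose
distinct $r_\alpha\in\{0,1\}^\N$ for $\alpha<\lambda$, and define
\[
K(i,u)=K_i,\qquad k_\alpha(i,u)=u(r_\alpha\restriction i).
\]
If $k_\alpha(i,u)\le k$, then $i\le 2k$. So the set in (3) has at most
$(2k+1)(g_0(2k)+1)^{4^k}$ elements, and Lemma~\ref{bounded} provides $h$.

Let $X\in\V$ and $\alpha_1<\dots<\alpha_m<\lambda$. By \eqref{fat} there are infinitely
many $i$ such that $|X\cap K_i|\ge m$ and the strings $r_{\alpha_j}\restriction i$ are
distinct. For each such $i$ there is $n=(i,u)\in P$ for which
$k_{\alpha_1}(n)>\dots>k_{\alpha_m}(n)$ all lie in $X$. Thus every finite intersection
of the sets
\[
k_\alpha^{-1}[X]\quad(\alpha<\lambda,\ X\in\V),\qquad
\{n\mid k_\beta(n)<k_\alpha(n)\}\quad(\alpha<\beta<\lambda)
\]
is infinite. Any ultrafilter $\D$ containing these sets satisfies (1) and (2).
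\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\V$, $a_k$ and $y_\alpha$ from Lemma~\ref{normal}, and put
$\lambda=\lambda(\V)$. If $\V$ is a $\Phi$-point we are done. Otherwise take $P$, $\D$,
$K(n)$, $k_\alpha$ and $h$ from Lemma~\ref{copies}. Below, $(i)$, $(ii)$ and (1)--(3)
refer to these two lemmas. Each $k_\alpha$ is finite-to-one by (3), so (1) and
Lemma~\ref{mono} give
\begin{equation}\label{lamD}
\lambda(\D)\ge\lambda.
\end{equation}
Our ultrafilter will live on the countable set
\[
\Omega=\{(n,x)\mid n\in P,\ x\in B(n)\},\quad\text{where}\quad
B(n)=\prod_{k\in K(n)}[0,a_{k+1}).
\]

\smallskip
\emph{The recursion.}
By recursion on $\beta<\lambda$ we choose sets $S_\beta(n)\subseteq B(n)$, for
$n\in P$, with $|S_\beta(n)|\le k_\beta(n)+1$. Given these, let $X_\beta(n)$ be the set
of all $x\in B(n)$ such that
\begin{enumerate}
\item[(A)] $x(k_\beta(n))=y_\beta(k_\beta(n))$, and
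\item[(B)] some member of $S_\beta(n)$ agrees with $x$ at all $k\in K(n)$ with
$k\ge k_\beta(n)$.
\end{enumerate}
Notice that membership of $x$ in $X_\beta(n)$ depends only on the coordinates
$k\ge k_\beta(n)$ of $x$. We shall ensure that, for every finite $s\subseteq\lambda$,
\begin{equation}\label{fip}
\bigcap_{\alpha\in s}X_\alpha(n)\ne\emptyset\quad\text{for $\D$-almost all }n,
\end{equation}
where the intersection means $B(n)$ if $s=\emptyset$.

Suppose that the sets $S_\alpha(n)$ have been chosen for $\alpha<\beta$, and that
\eqref{fip} holds for all finite $s\subseteq\beta$. For each such $s$ pick
$x_s\in\prod_nB(n)$ with
\begin{equation}\label{wit}
x_s(n)\in\bigcap_{\alpha\in s}X_\alpha(n)\quad\text{for $\D$-almost all }n.
\end{equation}
For every $n$, change the value of $x_s(n)$ at the coordinate $k_\beta(n)$ to
$y_\beta(k_\beta(n))$. By (2), for $\D$-almost all $n$ this coordinate is below
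$k_\alpha(n)$ for all $\alpha\in s$. So \eqref{wit} still holds, and now $x_s(n)$
satisfies (A).

The modified functions $x_s$ form a bounded family of size less than $\lambda$, because
$\lambda$ is an infinite cardinal and $\beta<\lambda$. Moreover $n\mapsto k_\beta(n)+1$
is a width. By \eqref{lamD} we can choose sets $S_\beta(n)$ of the required size such
that, for every $s$, we have $x_s(n)\in S_\beta(n)$ for $\D$-almost all $n$. For those
$n$ we have $x_s(n)\in X_\beta(n)$. Together with \eqref{wit} this gives \eqref{fip}
for $s\cup\{\beta\}$, and the recursion is complete.

Put $X_\alpha=\{(n,x)\mid x\in X_\alpha(n)\}$. By \eqref{fip} there is an ultrafilter
$\U$ on $\Omega$ that contains every $X_\alpha$ and projects onto $\D$ under
$(n,x)\mapsto n$. It is nonprincipal because $\D$ is. We claim that $\U$ is a
$\Phi$-point.

\smallskip
\emph{The size of the sets $X_\beta$.}
Suppose that $k_\beta(n)\le k$. For $x\in X_\beta(n)$ there are at most $k+1$
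possibilities for the restriction of $x$ to the coordinates $\ge k_\beta(n)$. There are
at most $k$ other coordinates, and each takes at most $a_k$ values. Since
$k+1\le a_k$, it follows that
\[
|X_\beta(n)|\le(k+1)\,a_k^{\,k}\le a_k^{\,a_k}.
\]
By Lemma~\ref{bounded} there is $\psi\in\Phi$ with $\psi(t)\ge h(t)\,t^t$ for all $t$.
Using (3) we obtain, for all $\beta<\lambda$ and all $k$,
\begin{equation}\label{size}
|\{(n,x)\in X_\beta\mid k_\beta(n)\le k\}|\le\psi(a_k).
\end{equation}

\smallskip
\emph{The values of a one-to-one function.}
Let $f:\Omega\to\N$ be one-to-one and let $g\in\Phi$. Define
\[
S(k)=\{x(k)\mid (n,x)\in\Omega,\ k\in K(n),\ f(n,x)<a_k\}.
\]
As $f$ is one-to-one, $|S(k)|\le a_k$. By $(ii)$ there is $\alpha<\lambda$ such that
\[
E_0=\{k\mid y_\alpha(k)\notin S(k)\}\in\V.
\]
Condition (A) and the definition of $S$ show that
\begin{equation}\label{large}
(n,x)\in X_\alpha\ \text{ and }\ k_\alpha(n)\in E_0
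\quad\Longrightarrow\quad f(n,x)\ge a_{k_\alpha(n)}.
\end{equation}
By $(i)$, the set $E_1=\{k\mid g(\psi(a_k))<a_{k+1}\}$ also belongs to $\V$. Let
$\beta=\alpha+1<\lambda$ and put
\[
A=\{(n,x)\in X_\alpha\cap X_\beta\mid
k_\alpha(n)\in E_0,\ k_\beta(n)\in E_1,\ k_\beta(n)<k_\alpha(n)\}.
\]
Then $A\in\U$ by (1) and (2).

It remains to check that $f[A]$ is $g$-sparse. Fix $i$, and consider the $i+1$ points of
$A$ with the smallest values of $f$. Among them choose $(n,x)$ with $k=k_\beta(n)$ as
large as possible. All $i+1$ points lie in the set counted in \eqref{size}, so
$i<\psi(a_k)$. Since $k_\alpha(n)\ge k+1$ and $k\in E_1$, we conclude from
\eqref{large} that
\[
e_{f[A]}(i)\ge f(n,x)\ge a_{k_\alpha(n)}\ge a_{k+1}>g(\psi(a_k))>g(i).\qedhere
\]
\end{proof}

\section{Points of analytic P-ideals}\label{ideals}

An ideal $\I$ on $\N$ is \emph{tall} if every infinite set has an infinite subset in
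$\I$. It is a \emph{P-ideal} if any countably many of its members are almost included
in a single member. A theorem of S.~Solecki \cite{sol} says that every analytic P-ideal
has the form
\[
\I=\{A\subseteq\N\mid \lim_m\varphi(A\setminus[0,m))=0\}
\]
for a lower semicontinuous submeasure $\varphi$. This means that $\varphi$ is monotone
and subadditive, $\varphi(\emptyset)=0$, and $\varphi(A)=\sup_m\varphi(A\cap[0,m))$.
The following link with sparse sets is well known (cf.\ \cite{voj} and
\cite[Section~2]{fkk}).

\begin{lemma}\label{link}\
\begin{enumerate}
\item For every tall analytic P-ideal $\I$ there is $g\in\M$ such that all $g$-sparse
sets belong to $\I$. Hence every $g$-point on $\N$ is an $\I$-point.
\item For every $g\in\M$ there is a tall summable ideal $\I$ such that every $\I$-point
is a $g$-point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi$ be as above. For $\delta>0$, the set
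$\{n\mid\varphi(\{n\})\ge\delta\}$ has no infinite subset in $\I$, and so it is finite.
Choose $g\in\M$ such that $\varphi(\{n\})\le 2^{-i}$ for $n\ge g(i)$. If $A$ is
$g$-sparse, then $\varphi(A\setminus[0,e_A(i)))\le\sum_{j\ge i}2^{-j}$, whence
$A\in\I$.

(2) Put $\varepsilon(n)=1/(j+1)$, where $j$ is least with $n<g(j)$. Then
$\varepsilon(n)\to0$, and the sum diverges because $\varepsilon(g(j))=1/(j+2)$. Every
infinite member of $\I_\varepsilon$ has a cofinite subset $A$ of total weight less than
$1$. Since $\varepsilon\ge1/(i+1)$ on $[0,g(i))$, such an $A$ is $g$-sparse.
\end{proof}

\begin{theorem}\label{pideal}\
\begin{enumerate}
\item An analytic P-ideal $\I$ has an $\I$-point if and only if it is tall. In
particular every tall summable ideal has a point.
\item Every family of fewer than $\dk$ tall analytic P-ideals has $2^\ck$ pairwise
non-isomorphic common points.
\item If there is a rapid ultrafilter, then it is a common point of all tall analytic
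P-ideals. Otherwise some family of $\dk$ tall summable ideals has no common point.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). For each ideal of the family take a function as in
Lemma~\ref{link}(1). Together with $\exp$, these functions generate a growth class of
size less than $\dk$. This class is not dominating, so Theorem~\ref{main} and
Proposition~\ref{many} apply.

One implication in (1) is a special case of (2). For the other, if an infinite set $X$
has no infinite subset in $\I$, then a one-to-one map $\N\to X$ shows that there is no
$\I$-point.

The first assertion of (3) follows from Proposition~\ref{basic}(1) and
Lemma~\ref{link}(1). For the second, apply Lemma~\ref{link}(2) to each member of a
dominating subfamily of $\M$ of size $\dk$. A common point of the resulting ideals would
be rapid.
\end{proof}

A tall ideal $\I$ determines the closed nowhere dense set
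$F_\I=\{\U\in\N^*\mid\U\cap\I=\emptyset\}$. Write $\pi^*$ for the homeomorphism of
$\N^*$ induced by a permutation $\pi$ of $\N$. If $\U$ is an $\I$-point, then
$\pi^{-1}(\U)$ meets $\I$, and so $\U\notin\pi^*[F_\I]$. This settles the problem of
Hart and van Mill for the nowhere dense sets given by analytic P-ideals.

\begin{corollary}
Let $\I$ range over a family of fewer than $\dk$ tall analytic P-ideals, and let $\pi$
range over all permutations of $\N$. Then $2^\ck$ points of $\N^*$ lie outside
$\bigcup_{\I,\pi}\pi^*[F_\I]$.\qed
\end{corollary}

Already the case $g=\exp$ has a consequence for the classical sequence spaces.

\begin{corollary}
There is an ultrafilter $\U$ on $\N$ with the following property. For every
$0<p<\infty$ and every $x\in\ell_p$ there is $A\in\U$ such that
$\sum_{n\in A}|x_n|^q<\infty$ for all $q>0$.
\end{corollary}

\begin{proof}
The iterates of $\exp$ form a countable growth class, so there is an $\exp$-point $\U$.
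Given $x$, list its support as $n_0,n_1,\dots$ in order of nonincreasing $|x_n|$. Put
$f(n_j)=2j$, and map the remaining integers injectively to odd numbers. Then
$|x_n|\le\|x\|_p\,(1+f(n)/2)^{-1/p}$ for all $n$. If $A\in\U$ and $f[A]$ is
$\exp$-sparse, then
\[
\sum_{n\in A}|x_n|^q\le\|x\|_p^q\sum_{i\ge0}2^{-(i-1)q/p}<\infty.\qedhere
\]
\end{proof}

\section{The threshold for analytic filters}\label{analytic}

Call a filter $\F$ on a countable set $\Omega$ \emph{$\I$-friendly} if for every
one-to-one $f:\Omega\to\N$ there is $A\in\F$ with $f[A]\in\I$. Every ultrafilter
extending such a filter is an $\I$-point. For $0<\theta\le1$, let $\I_{(\theta)}$ be the
summable ideal with weights $(n+1)^{-\theta}$. By Theorem~\ref{pideal} all these ideals
have points, but only one of them has an analytic friendly filter.

\begin{theorem}\label{threshold}
Let $0<\theta\le1$. There exists an analytic $\I_{(\theta)}$-friendly filter if and
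only if $\theta=1$.
\end{theorem}

The positive half is essentially the construction of Gryzlov and Fla\v{s}kov\'a
\cite{gry,fla}. The negative half rests on the following finite statement. By a
\emph{ranking} of a finite set $B$ we mean a bijection $t:B\to\{1,\dots,|B|\}$.

\begin{lemma}\label{finite}
Let $k\ge2$ be an integer and let $M>0$. Suppose that, for each ranking $t$ of $B$ and
each $i=1,\dots,k$, we are given $T_i(t)\subseteq B$ with
\[
\sum_{b\in T_i(t)}t(b)^{-(1-1/k)}\le M.
\]
Then there are rankings $t_1,\dots,t_k$ such that
$|T_1(t_1)\cap\dots\cap T_k(t_k)|\le(kM)^k$.
\end{lemma}

\begin{proof}
Let $Q_i\subseteq[0,1]^B$ be the convex hull of the characteristic functions of the sets
$T_i(t)$. By compactness we can choose $p_i\in Q_i$ so as to minimize
\[
E=\sum_{b\in B}p(b)^k,\quad\text{where }p=p_1+\dots+p_k.
\]
Let $t$ rank $B$ in order of nonincreasing $p$. Then $p(b)^k\le E/t(b)$ for all $b$.
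Moving $p_i$ towards the characteristic function of $T_i(t)$ cannot decrease $E$, so the
derivative in this direction is nonnegative. Hence
\[
\sum_{b\in B}p(b)^{k-1}p_i(b)\le\sum_{b\in T_i(t)}p(b)^{k-1}\le M E^{1-1/k}.
\]
Summing over $i$ gives $E\le kME^{1-1/k}$, and so $E\le(kM)^k$.

As $p_i\in Q_i$, there are independent random rankings $t_1,\dots,t_k$ such that each
$b$ belongs to $T_i(t_i)$ with probability $p_i(b)$. The expected size of
$\bigcap_iT_i(t_i)$ is $\sum_b\prod_ip_i(b)\le E$, and the lemma follows.
\end{proof}

We also use two classical theorems. By a result of S.-A.~Jalali-Naini and M.~Talagrand
\cite{tal}, for every filter on $\N$ with the Baire property there is a partition of
$\N$ into finite intervals such that each member of the filter meets all but finitely
many of them. By the Jankov--von Neumann theorem \cite[18.1]{kec}, an analytic relation
between Polish spaces with nonempty sections has a Baire measurable selector. Such a
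selector is continuous on a dense $G_\delta$ set \cite[8.38]{kec}.

\begin{proof}[Proof of Theorem~\ref{threshold}]
Assume first that $\theta=1$. Let $\Omega_n$ be the set of all functions
$\{0,1\}^n\to[0,8^n)$, and put $\Omega=\bigcup_n\Omega_n$. Fix a Borel injection
$f\mapsto r_f$ from the space of one-to-one functions $\Omega\to\N$ into
$\{0,1\}^\N$. Given $f$, the total weight of $f[\Omega_n]$ is at most
$1+\ln|\Omega_n|=1+n2^n\ln8$. Split $\Omega_n$ into $8^n$ pieces according to the value
taken at the string $r_f\restriction n$, and select the first piece whose image has
least weight. Let $A_f$ be the union of the selected pieces. Then
$f[A_f]\in\I_{(1)}$, because $\sum_n(1+n2^n\ln8)/8^n$ converges.

For finitely many distinct functions $f$, the strings $r_f\restriction n$ are eventually
distinct, so the intersection of the sets $A_f$ meets almost all $\Omega_n$. Hence the
sets $A_f$ and the cofinite sets generate an $\I_{(1)}$-friendly filter. It is analytic
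because $f\mapsto A_f$ is Borel.

\smallskip
Now let $\theta<1$, and suppose that $\F$ is an analytic $\I_{(\theta)}$-friendly filter
on $\N$. Fix an integer $k\ge2$ with $1-1/k\ge\theta$. By grouping the intervals of the
Jalali-Naini--Talagrand partition we find $0=m_0<m_1<\cdots$ such that, with
$B_n=[m_n,m_{n+1})$, every $A\in\F$ satisfies
\begin{equation}\label{big}
|A\cap B_n|>(k(m_n+1))^k\quad\text{for all but finitely many }n.
\end{equation}
Regard the compact space $G=\prod_n\operatorname{Sym}(B_n)$ as a set of permutations of
$\N$. Since $\F$ is friendly and contains the cofinite sets, for each $\pi\in G$ there
is $A(\pi)\in\F$ with
\[
\sum_{b\in A(\pi)}(\pi(b)+1)^{-\theta}\le1.
\]
This is an analytic condition on the pair $(\pi,A(\pi))$. So we may assume that
$\pi\mapsto A(\pi)$ is continuous on $C=\bigcap_jO_j$, where the sets $O_j$ are open and
dense in $G$.

We build $\pi_1,\dots,\pi_k\in C$ by finite approximations. At stage $j$ we have
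sequences $\sigma_1,\dots,\sigma_k\in\prod_{l<n}\operatorname{Sym}(B_l)$ of a common
length $n$, starting with $n=0$. Each ranking $t$ of $B_n$ determines the permutation
$b\mapsto m_n+t(b)-1$ of $B_n$. Choose $\pi_{i,t}\in C$ that extends $\sigma_i$ and acts
on $B_n$ by this permutation, and put $T_i(t)=A(\pi_{i,t})\cap B_n$. For $b\in B_n$ we
have $\pi_{i,t}(b)+1\le(m_n+1)\,t(b)$, and so
\[
\sum_{b\in T_i(t)}t(b)^{-(1-1/k)}\le\sum_{b\in T_i(t)}t(b)^{-\theta}\le m_n+1.
\]
Lemma~\ref{finite} gives rankings $t_1,\dots,t_k$ with
$|\bigcap_iT_i(t_i)|\le(k(m_n+1))^k$. Replace the sequences $\sigma_i$ by initial
segments of the $\pi_{i,t_i}$ of a common length greater than $n$. Take them so long
that every $\pi$ extending the new $\sigma_i$ lies in $O_j$, and satisfies
$A(\pi)\cap B_n=T_i(t_i)$ if $\pi\in C$.

The limits $\pi_1,\dots,\pi_k$ belong to $C$. The set
$A(\pi_1)\cap\dots\cap A(\pi_k)$ belongs to $\F$, but it has at most $(k(m_n+1))^k$
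points in $B_n$ for infinitely many $n$. This contradicts \eqref{big}.
\end{proof}

\section{Final remarks and open questions}\label{final}

In Theorem~\ref{pideal}(1) one cannot replace analytic P-ideals by $F_\sigma$ ideals.
The points of the tall $F_\sigma$ ideal $\mathcal{ED}_{\mathrm{fin}}$ are exactly the
Q-points (see \cite[Section~2]{fkk}), and these may fail to exist \cite{mil}.

On the other hand, the existence proof uses only one property of the ideal, namely that
it contains all $g$-sparse sets for some $g$. Two natural ideals lack this property,
because a $g$-sparse set may include arbitrarily long intervals. They are the ideal of
sets of upper Banach density zero, and the van der Waerden ideal of sets without
arbitrarily long arithmetic progressions. We do not know whether \zfc\ gives points for
either of them.

The problem of Hart and van Mill also remains open for arbitrary nowhere dense sets.
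Theorem~\ref{pideal} suggests a possible answer for those given by $F_\sigma$ ideals:
\begin{center}
\emph{Is it consistent that an $F_\sigma$ ideal has a point\\
only if it includes a tall summable ideal?}
\end{center}

\end{document}
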